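\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Alph{maincor}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NA}{NA}
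\DeclareMathOperator{\SSD}{SSD}
\newcommand{\cco}{\overline{\co}}

\title[Strong subdifferentiability and strong proximinality]{On strong subdifferentiability and the strong proximinality of subspaces of finite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godefroy and Indumathi proved in 2001 that the annihilator of a strongly proximinal subspace $Y$ of finite codimension in a Banach space $X$ consists of points of strong subdifferentiability of the dual norm. We answer the question of the converse in the negative. It fails, after renorming, in every infinite-dimensional space, and in a non-reflexive space $Y$ need not even be proximinal. We also determine exactly which quotients $X/Y$ make the converse true: those whose unit ball has only exposed faces. For proximinality, the exact condition is that every extreme point be exposed. Both characterizations extend from hyperplanes to subspaces of codimension at most $k$. Finally, for each $k$, every infinite-dimensional reflexive space has an equivalent norm in which all closed subspaces of codimension at most $k$ are strongly proximinal and one of codimension $k+1$ is not.
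\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to decide whether the strong proximinality of a subspace of finite codimension can be read from the differentiability of the dual norm. A closed subspace $Y$ of a Banach space $X$ is strongly proximinal when every point of $X$ has best approximations in $Y$, and almost best approximations are close to best ones. For hyperplanes there is a complete answer, due to Godefroy and Indumathi \cite{GI}: if $f\in S_{X^*}$, then $\ker f$ is strongly proximinal if and only if the norm of $X^*$ is strongly subdifferentiable at $f$. They also proved that, for $Y$ of finite codimension,
\begin{equation}\label{eq:GI}
Y \text{ is strongly proximinal}\quad\Longrightarrow\quad Y^\perp\subseteq \SSD(X),
\end{equation}
where $\SSD(X)\subseteq X^*$ is the cone generated by the points of strong subdifferentiability of the dual norm.

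The question of whether \eqref{eq:GI} can be reversed goes back to \cite{GI}. The answer is positive in a number of concrete situations. It is so when $Y^\perp$ consists of quasi-polyhedral points \cite{GI}, in the space of compact operators on $\ell_2$ \cite{GIL}, in $C(K)$ spaces \cite{DN} and, more generally, in preduals of $L_1$ (see \cite{JP,JR}). A dual form of the question appears in \cite{Rao}, where it is asked when all weak$^*$-closed subspaces of finite codimension in a dual space are strongly proximinal. To our knowledge, no counterexample to the converse of \eqref{eq:GI} was known.

We show that the converse is false, and we identify the obstruction. It is a finite-dimensional one, namely a face of the unit ball of $X/Y$ which is not exposed. Theorem~\ref{thA} gives counterexamples in every infinite-dimensional space, and Theorem~\ref{thB} describes all the quotients $X/Y$ for which a counterexample exists. Theorem~\ref{thC} shows that the converse remains false if the dual norm is strongly subdifferentiable everywhere, and even if all closed subspaces of codimension at most a given number are strongly proximinal. The results are stated in Section~\ref{sec:prelim}. Their positive part is proved in Section~\ref{sec:faces}, and all the counterexamples come from one construction, carried out in Section~\ref{sec:renorm}.

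\section{Preliminaries and main results}\label{sec:prelim}

All spaces are real, subspaces are closed, and operators are linear and bounded. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$, and $\NA(X)$ for the set of functionals in $X^*$ which attain their norms. The distance to the empty set is $+\infty$. A space has the \emph{Kadec--Klee property} if $x_j\to x$ weakly and $\|x_j\|\to\|x\|$ imply $\|x_j-x\|\to0$. By Troyanski's renorming theorem, every reflexive space has an equivalent norm with this property (see \cite[Chapter~VII]{DGZ}).

\subsection{Strong subdifferentiability and strong proximinality}

The norm of $X^*$ is \emph{strongly subdifferentiable} (SSD) at $f\in S_{X^*}$ if
\[
\lim_{t\to0^+}\frac{\|f+th\|-1}{t}
\]
exists uniformly in $h\in B_{X^*}$; see \cite{FP}. The set $\SSD(X)$ consists of $0$ and the scalar multiples of all such $f$.

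\begin{definition}
Let $Y$ be a subspace of $X$ and, for $x\in X$, let
\[
P_Y(x)=\{y\in Y:\|x-y\|=\dist(x,Y)\}.
\]
We say that $Y$ is \emph{proximinal} if $P_Y(x)\neq\emptyset$ for every $x\in X$. It is \emph{strongly proximinal} if, in addition, $\dist(y_j,P_Y(x))\to0$ whenever $x\in X$, $y_j\in Y$ and $\|x-y_j\|\to\dist(x,Y)$.
\end{definition}

We use strong subdifferentiability only through the following result.

\begin{theorem}[\cite{GI}]\label{th:GI}
A non-zero functional $f\in X^*$ belongs to $\SSD(X)$ if and only if $\ker f$ is strongly proximinal. In particular, $\SSD(X)\subseteq\NA(X)$.
\end{theorem}

Thus the condition $Y^\perp\subseteq\SSD(X)$ is the case $k=1$ of the next definition.

\begin{definition}
Let $k\in\N$. A subspace $Y$ of $X$ has \emph{property $(S_k)$} if every subspace $Z$ with $Y\subseteq Z\subseteq X$ and $\codim Z\leq k$ is strongly proximinal in $X$.
\end{definition}

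A strongly proximinal subspace of finite codimension has $(S_k)$ for every $k$; see \cite[Theorem~2.1]{JR}.

\subsection{Faces and their depth}

A \emph{face} of a convex set $K$ is a non-empty convex subset $\Phi$ such that, whenever an interior point of a segment of $K$ lies in $\Phi$, the whole segment does. A face is \emph{exposed} if it is the set where some continuous functional attains its maximum on $K$.

We need some standard facts about a finite-dimensional compact convex set $K$ \cite[Sections 6, 11 and 18]{Roc}. Its faces are closed. Each $e\in K$ lies in the relative interior $\ri\Phi(e)$ of exactly one face $\Phi(e)$, which is the smallest face containing $e$. If $e\notin\ri K$, some functional which is not constant on $K$ attains its maximum at $e$. Every dense convex subset of $K$ contains $\ri K$, and $T(\ri K)=\ri T(K)$ for every linear map $T$.

\begin{definition}
The \emph{depth} of a face $\Phi$ of a finite-dimensional compact convex set $K$ is the least $m$ for which there is a chain
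\[
K=F_0\supseteq F_1\supseteq\dots\supseteq F_m=\Phi
\]
with each $F_i$ an exposed face of $F_{i-1}$. The depth of an extreme point $e$ is that of the face $\{e\}$.
\end{definition}

The depth is at most $\dim K-\dim\Phi$, and a face is exposed if and only if its depth is at most one. Such chains are those of the facial reduction of Borwein and Wolkowicz \cite{BW}, and the depth is a version of the singularity degree used in conic optimization \cite{Stu}. Successive maximization of functionals is also the basis of the criteria for proximinality and strong proximinality in \cite{Ind,GI}.

\subsection{Motivation and earlier work}

There is a classical analogue of \eqref{eq:GI}: if $Y$ is proximinal of finite codimension, then $Y^\perp\subseteq\NA(X)$. This implication cannot be reversed. Examples showing that proximinality cannot be tested on the larger subspaces are given in \cite{Ind}. The closest result to ours is due to Rmoutil \cite{Rmo}. He proved that, if $X$ is not reflexive and $2\leq\codim Y<\infty$, then $X$ has an equivalent norm for which $Y^\perp\subseteq\NA(X)$ and $Y$ is not proximinal. The shape of the quotient ball already matters there, since this cannot happen if $X/Y$ is strictly convex.

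The hypothesis $Y^\perp\subseteq\SSD(X)$ is stronger, because it controls every maximizing sequence of every functional in $Y^\perp$. For a subspace $Y$ of finite codimension, it leads to three questions.
\begin{itemize}
\item[(Q1)] If $Y^\perp\subseteq\SSD(X)$, is $Y$ proximinal?
\item[(Q2)] If $Y^\perp\subseteq\SSD(X)$ and $Y$ is proximinal, is $Y$ strongly proximinal?
\item[(Q3)] If $\SSD(X)=X^*$, is $Y$ strongly proximinal?
\end{itemize}
These differ from the problem of the \emph{existence} of strongly proximinal subspaces of a given codimension, for which we refer to \cite{Mar}.

\subsection{Main results}

The case $k=1$ of our first theorem answers (Q1) and (Q2) in the negative. Its second part strengthens the theorem of Rmoutil.

\begin{mainth}\label{thA}
Let $k\in\N$, let $X$ be an infinite-dimensional Banach space, and let $Y$ be a subspace with $k<\codim Y<\infty$.
\begin{enumerate}
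\item[(i)] There is an equivalent norm on $X$ for which $Y$ has $(S_k)$ and is proximinal, but is not strongly proximinal.
\item[(ii)] If $X$ is not reflexive, there is an equivalent norm on $X$ for which $Y$ has $(S_k)$ and is not proximinal.
\end{enumerate}
\end{mainth}

All subspaces of a finite-dimensional space are strongly proximinal, and all subspaces of a reflexive space are proximinal. Hence we obtain the following.

\begin{maincor}
A Banach space $X$ is finite-dimensional (respectively, reflexive) if and only if, for every equivalent norm, each subspace $Y$ of finite codimension with $Y^\perp\subseteq\SSD(X)$ is strongly proximinal (respectively, proximinal).
\end{maincor}

The second theorem determines the quotients for which counterexamples exist.

\begin{mainth}\label{thB}
Let $k\in\N$ and let $E$ be a finite-dimensional normed space. The following are equivalent.
\begin{enumerate}
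\item[(a)] Every face of $B_E$ has depth at most $k$.
\item[(b)] Whenever $X/Y$ is isometric to $E$ and $Y$ has $(S_k)$, the subspace $Y$ is strongly proximinal in $X$.
\end{enumerate}
The following are also equivalent.
\begin{enumerate}
\item[(a$'$)] Every extreme point of $B_E$ has depth at most $k$.
\item[(b$'$)] Whenever $X/Y$ is isometric to $E$ and $Y$ has $(S_k)$, the subspace $Y$ is proximinal in $X$.
\end{enumerate}
\end{mainth}

In particular, the converse of \eqref{eq:GI} holds for all pairs $Y\subseteq X$ with quotient $E$ if and only if every face of $B_E$ is exposed.

In the third theorem the control extends to subspaces which do not contain $Y$. Its first part answers (Q3) in the negative.

\begin{mainth}\label{thC}
Let $k\in\N$.
\begin{enumerate}
\item[(i)] Every infinite-dimensional reflexive space has an equivalent norm for which all subspaces of codimension at most $k$ are strongly proximinal, and some subspace of codimension $k+1$ is not. In particular, the dual norm is SSD at every point.
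\item[(ii)] There is an equivalent norm on $\ell_2$ for which all subspaces of finite codimension are strongly proximinal, and some subspace is not.
\item[(iii)] There is a renorming $X$ of $c_0$ such that $\NA(X)=\SSD(X)$ is the vector space of finitely supported sequences, all subspaces $Z$ with $\codim Z\leq k$ and $Z^\perp\subseteq\NA(X)$ are strongly proximinal, and some subspace $Y$ with $\codim Y=k+1$ and $Y^\perp\subseteq\NA(X)$ is not proximinal.
\end{enumerate}
\end{mainth}

The relation between the linearity of $\NA(X)$ and the transitivity of proximinality was studied in \cite{NR}. Our examples have the following consequence for transitivity.

\begin{maincor}\label{corB}
The spaces $X$ in Theorem~\ref{thC}(i) and (iii) can be chosen with subspaces $Y\subseteq Z$ of finite codimension such that $Y$ is strongly proximinal in $Z$ and $Z$ is strongly proximinal in $X$, but $Y$ is not strongly proximinal in $X$. In case (iii), $Y$ is not proximinal in $X$.
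\end{maincor}

\begin{remark}
\begin{enumerate}
\item[(i)] Condition (a) with $k=1$ holds if $E$ is strictly convex or polyhedral. It is strictly stronger than (a$'$); see Example~\ref{ex:differ}.
\item[(ii)] Let $X$ be as in Theorem~\ref{thC}(i) with $k=1$, and put $W=X^*$. The norm of $W$ is SSD at every point, and yet $W^*$ has a weak$^*$-closed subspace of codimension two which is not strongly proximinal. Thus strong subdifferentiability of the predual, which is necessary in the problem from \cite{Rao} mentioned above, is not sufficient.
\end{enumerate}
\end{remark}

\section{On strong proximinality and the faces of $B_{X/Y}$}\label{sec:faces}

In this section we prove the implications (a)$\Rightarrow$(b) and (a$'$)$\Rightarrow$(b$'$) of Theorem~\ref{thB}. We then construct extreme points of large depth.

\subsection{Stable sets}

It is convenient to have a form of strong proximinality which makes sense for arbitrary convex sets.

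\begin{definition}
Let $T\colon X\to V$ be an operator and let $A\subseteq X$ be non-empty, bounded and convex. We say that $A$ is \emph{$T$-stable at $p\in V$} if
\[
\dist\big(x_j,\,A\cap T^{-1}(p)\big)\to0\quad\text{whenever $x_j\in A$ and $Tx_j\to p$.}
\]
We say that $A$ is \emph{$T$-stable} if this holds at every $p\in V$.
\end{definition}

This notion does not change if the norm of $X$ is replaced by an equivalent one. To verify it, it is enough to show that, for each such sequence and each $\varepsilon>0$, the distance is at most $\varepsilon$ along some subsequence.

The next lemma collects elementary facts. The criterion for proximinality in (ii), and the compactness argument for reflexive Kadec--Klee spaces in (iii), are classical.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item[(i)] If $p$ is an interior point of $T(A)$ relative to $\aff T(A)$, then $A$ is $T$-stable at $p$.
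\item[(ii)] Let $q\colon X\to X/Y$ be the quotient map. Then $Y$ is proximinal if and only if $q(B_X)=B_{X/Y}$, and $Y$ is strongly proximinal if and only if $B_X$ is $q$-stable. In particular, if $T$ has finite rank, then $\ker T$ is strongly proximinal if and only if $B_X$ is $T$-stable.
\item[(iii)] Let $T$ have finite rank. Every compact convex set is $T$-stable, and so is the sum of two $T$-stable sets. If $X$ is reflexive and has the Kadec--Klee property, then $B_X$ is $T$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_j\in A$ and $Tx_j\to p$. Choose $t_j\in(0,1)$ with $t_j\to0$ and $\|Tx_j-p\|/t_j\to0$. The points
\[
p_j=p+\frac{1-t_j}{t_j}\,(p-Tx_j)
\]
lie in $\aff T(A)$ and converge to $p$. Hence $p_j=Ta_j$ with $a_j\in A$ for large $j$. The point $(1-t_j)x_j+t_ja_j$ belongs to $A\cap T^{-1}(p)$, and its distance to $x_j$ tends to zero.

(ii) By homogeneity, both kinds of proximinality need only be tested at points $x$ with $\|qx\|=1$. For such a point, put $e=qx$ and note that
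\[
P_Y(x)=x-\big(B_X\cap q^{-1}(e)\big).
\]
Since $q(B_X)$ contains the open unit ball of $X/Y$, the first assertion follows. Moreover, by (i), $B_X$ is $q$-stable at every point of that open ball.

Suppose that $B_X$ is $q$-stable at $e$, and let $y_j\in Y$ satisfy $\|x-y_j\|\to1$. Applying stability to the vectors $(x-y_j)/\|x-y_j\|$, we get $\dist(y_j,P_Y(x))\to0$. Conversely, suppose that $Y$ is strongly proximinal, and let $x_j\in B_X$ satisfy $qx_j\to e$. Choose $x_j'$ with $qx_j'=e$ and $\|x_j-x_j'\|\to0$. Then $y_j=x-x_j'\in Y$ and $\|x-y_j\|\to1$. So $\dist(y_j,P_Y(x))\to0$, which gives $\dist(x_j,B_X\cap q^{-1}(e))\to0$. The last assertion holds because $T$ is the quotient map by $\ker T$ followed by an isomorphism onto $T(X)$.

(iii) The case of a compact set is immediate. For a sum, write $x_j=a_j+a_j'$, pass to a subsequence along which $(Ta_j)$ and $(Ta_j')$ converge, and use the stability of each summand.

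Finally, let $X$ be reflexive with the Kadec--Klee property, let $Z=\ker T$, and let $z_j\in Z$ satisfy $\|x-z_j\|\to\dist(x,Z)$. Every subsequence of $(z_j)$ has a further subsequence converging weakly to some $z\in Z$. By weak lower semicontinuity, $\|x-z\|=\dist(x,Z)$, and so the convergence is in norm. Thus $Z$ is strongly proximinal, and (ii) applies.
\end{proof}

\subsection{The sufficient conditions in Theorem~\ref{thB}}

The depth of a face is the number of linear equations needed to cut it out.

\begin{lemma}\label{lem:depth}
Let $K$ be a compact convex subset of a finite-dimensional space, let $e\in K$, $\Phi=\Phi(e)$ and $k\in\N$.
\begin{enumerate}
\item[(i)] If $\Phi$ has depth at most $k$, then $\Phi=K\cap T^{-1}(Te)$ for some operator $T$ of rank at most $k$.
\item[(ii)] If $\Phi$ has depth greater than $k$, then for every operator $T$ of rank at most $k$ there is $b\in K\setminus\Phi$ with $Tb=Te$.
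\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a chain $K=F_0\supseteq\dots\supseteq F_m=\Phi$ with $m\leq k$, and let $u_i$ expose $F_i$ in $F_{i-1}$. Then $F_i=\{b\in F_{i-1}:u_i(b)=u_i(e)\}$, so $T=(u_1,\dots,u_m)$ works.

(ii) We show, by induction on $\dim T(K)$, that if $K\cap T^{-1}(Te)\subseteq\Phi$, then the depth of $\Phi$ is at most $\dim T(K)$. If $Te\in\ri T(K)=T(\ri K)$, then $\Phi$ meets $\ri K$, so $\Phi=K$ has depth zero. This covers the case $\dim T(K)=0$. Otherwise, some functional $\varphi$ which is not constant on $T(K)$ attains its maximum there at $Te$. Let $K_1$ be the face of $K$ exposed by $\varphi\circ T$. It contains $e$, so $\Phi$ is a face of $K_1$ with $e\in\ri\Phi$. Since $\dim T(K_1)<\dim T(K)$, the induction hypothesis applies to $K_1$ and completes the proof.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $Y$ be a subspace of finite codimension in $X$ with property $(S_k)$, and let $q\colon X\to E=X/Y$ be the quotient map. If $e\in B_E$ and $\Phi(e)$ has depth at most $k$, then $e\in q(B_X)$ and $B_X$ is $q$-stable at $e$.
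\end{proposition}

\begin{proof}
Put $\Phi=\Phi(e)$ and take $T$ from Lemma~\ref{lem:depth}(i). The kernel of $Tq$ contains $Y$ and has codimension at most $k$. By $(S_k)$ and Lemma~\ref{lem:stable}(ii), $B_X$ is $Tq$-stable. Let
\[
A=B_X\cap q^{-1}(\Phi)=B_X\cap(Tq)^{-1}(Te).
\]
Stability at $Te$ gives
\begin{equation}\label{eq:A}
\dist(x_j,A)\to0\quad\text{whenever $x_j\in B_X$ and $qx_j\to b\in\Phi$.}
\end{equation}
Since $q(B_X)$ is dense in $B_E$, it follows that $q(A)$ is a dense convex subset of $\Phi$. Hence $q(A)\supseteq\ri\Phi$. In particular $e\in q(B_X)$, and $A$ is $q$-stable at $e$ by Lemma~\ref{lem:stable}(i). Together with \eqref{eq:A} for $b=e$, this shows that $B_X$ is $q$-stable at $e$.
\end{proof}

\begin{proof}[Proof of {\rm (a)$\Rightarrow$(b)} and {\rm (a$'$)$\Rightarrow$(b$'$)} in Theorem~\ref{thB}]
Under (a), Proposition~\ref{prop:positive} shows that $B_X$ is $q$-stable. Under (a$'$), it shows that the convex set $q(B_X)$ contains every extreme point of $B_E$, so $q(B_X)=B_E$ by Minkowski's theorem. In both cases we conclude by Lemma~\ref{lem:stable}(ii).
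\end{proof}

\subsection{Extreme points of large depth}

\begin{example}\label{ex:deep}
Let $d\in\N\cup\{\infty\}$, and let $H$ be a Hilbert space with orthonormal basis $(h_i)_{0\leq i<d}$. All indices below are less than $d$. Put
\[
Q_0=B_H,\qquad Q_i=\Big\{\sum_{l\geq i}2^{-l}a_lh_l:\ \sum_l a_l^2\leq1\Big\}\quad(i\geq1).
\]
For $i\geq1$, the set $Q_i$ is compact and contained in $2^{-i}B_H$, so $\sum_{i\geq1}Q_i$ is compact. Let $E_d$ be the space $H$ with the equivalent norm whose unit ball is $\sum_{i\geq0}Q_i$, and let $e=\sum_{i\geq0}2^{-i}h_i$. Then:
\begin{enumerate}
\item[(i)] $e$ is an extreme point of $B_{E_d}$;
\item[(ii)] if $d<\infty$, its depth is $d$;
\item[(iii)] if $d=\infty$, there is a compact convex set $F\subseteq B_{E_d}$ containing $e$ such that, for every finite-rank operator $T$, some $b\in F\setminus\{e\}$ satisfies $Tb=Te$.
\end{enumerate}
\end{example}

\begin{proof}
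For integers $0\leq m\leq d$, let
\[
F_m=\sum_{i<m}2^{-i}h_i+\sum_{i\geq m}Q_i.
\]
For $m<d$, the $m$-th coordinate exposes $F_{m+1}$ as a proper face of $F_m$. The intersection of these faces is $\{e\}$, which proves (i).

Suppose that a functional $\varphi$ attains its maximum on $F_m$ at $e$. Since $e-2^{-m}h_m+Q_m\subseteq F_m$, it attains its maximum on $Q_m$ at $2^{-m}h_m$. This forces $\varphi(h_m)\geq0$ and $\varphi(h_l)=0$ for $l>m$. Therefore
\begin{equation}\label{eq:only}
\text{the only proper exposed face of $F_m$ which contains $e$ is $F_{m+1}$.}
\end{equation}
If $d<\infty$, every chain of successively exposed faces from $B_{E_d}$ to $\{e\}$ must thus pass through all of $F_0,\dots,F_d$. This proves (ii).

For (iii), take $F=F_1$. Given $T$, choose $m\geq1$ with $\dim T(F_m)=\dim T(F_{m+1})$. Then $Te\in\ri T(F_m)$. Indeed, otherwise some functional which is not constant on $T(F_m)$ attains its maximum there at $Te$. By \eqref{eq:only} it is constant on $T(F_{m+1})$, contrary to the choice of $m$. Now fix $b_1\in F_m\setminus\{e\}$. As $Te\in\ri T(F_m)$, there are $b_2\in F_m$ and $\theta\in(0,1)$ such that $b=\theta b_1+(1-\theta)b_2$ satisfies $Tb=Te$. Since $e$ is extreme, $b\neq e$.
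\end{proof}

The ball of $E_2$ is the sum of a disc and a segment, and $e$ is an endpoint of one of its flat sides. We can use it to separate the two conditions in Theorem~\ref{thB}.

\begin{example}\label{ex:differ}
Let $E$ be the three-dimensional space with unit ball
\[
B_E=\{(b,r)\in B_{E_2}\times\R:\ |r|\leq3-\|b\|_H^2\},
\]
and note that $\|b\|_H\leq3/2$ on $B_{E_2}$. Every extreme point of $B_E$ lies on one of the paraboloids $\pm r=3-\|b\|_H^2$, and is exposed by the tangent plane there. The vertical segment over $e$ is a face of $B_E$. A functional exposing it would not depend on $r$, and so would expose $e$ in $B_{E_2}$, which is impossible. Hence, for $k=1$, the space $E$ satisfies (a$'$) but not (a).
\end{example}

\section{On the renormings of $E\oplus Y$}\label{sec:renorm}

The unit balls constructed in this section are convex hulls of countably many products $K_n\times A_n\subseteq E\oplus Y$. The sets $K_n$ shrink to a point $e$ while avoiding its face. Operators of small rank cannot distinguish $e$ from suitable points of $K_n$, and this makes the ball stable for them. The projection onto $E$ does distinguish them, and for this operator stability fails.

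\subsection{The construction}

In this subsection $k\in\N\cup\{\infty\}$, and an operator of rank at most $\infty$ means one of finite rank.

\begin{definition}
Let $E$ be a Banach space. A point $e\in S_E$ is \emph{$k$-deep} if there are a finite-dimensional closed face $\Phi$ of $B_E$ with $e\in\ri\Phi$, and a compact convex set $L\subseteq B_E$ containing $0$ and $e$, with the following property: for every operator $T$ on $E$ of rank at most $k$, some $b\in L\setminus\Phi$ satisfies $Tb=Te$.
\end{definition}

If $E$ is finite-dimensional and $\Phi(e)$ has depth greater than $k$, then $e$ is $k$-deep with $L=B_E$, by Lemma~\ref{lem:depth}(ii). The point $e\in E_\infty$ of Example~\ref{ex:deep} is $\infty$-deep, with $\Phi=\{e\}$ and $L=\co(F\cup\{0\})$.

Fix a $k$-deep point $e$, together with $\Phi$ and $L$. For $n\geq1$, let
\[
K_n=\cco\Big\{b\in L:\ \|b-e\|\leq\frac1n,\ \ \dist(b,\aff\Phi)\geq\frac1{(n+1)^2}\Big\}.
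\]

\begin{lemma}\label{lem:K}
The sets $K_n$ have the following properties.
\begin{enumerate}
\item[(i)] $K_n$ is a non-empty compact convex subset of $B_E\cap(e+\frac1nB_E)$.
\item[(ii)] Neither $K_n$ nor $-K_n$ meets $\Phi$, and $-e\notin\Phi$.
\item[(iii)] If $T$ has rank at most $k$, then $Te\in T(K_n)$ for all large $n$.
\item[(iv)] If $\Phi=\{e\}$ and $L=B_E$, then $\bigcup_{n\geq1}K_n$ contains every $b\in B_E$ with $0<\|b-e\|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u\in S_{E^*}$ with $u(e)=1$. Since $e\in\ri\Phi$, we have $u=1$ on $\aff\Phi$. So the distance from $(1-\frac1n)e$ to $\aff\Phi$ is at least $1/n$, and this point lies in $K_n$. The rest of (i) is clear.

We have $u\leq0$ on $-K_n$ and at $-e$, so these avoid $\Phi$. If $K_n$ met $\Phi$, then $K_n\cap\Phi$ would be a compact face of $K_n$, and would contain an extreme point of $K_n$. By Milman's theorem, this point would lie in the compact set which generates $K_n$, and that set is disjoint from $\Phi$. This proves (ii).

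For (iii), take $b\in L\setminus\Phi$ with $Tb=Te$. Then $b\notin\aff\Phi$, since otherwise $e$ would be interior to a segment joining $b$ to a point of $\Phi$, forcing $b\in\Phi$. The point $b_n=e+\frac1{2n}(b-e)\in L$ satisfies
\[
Tb_n=Te,\qquad\|b_n-e\|\leq\frac1n,\qquad\dist(b_n,\aff\Phi)=\frac{\dist(b,\aff\Phi)}{2n}.
\]
Hence $b_n\in K_n$ for all large $n$. For (iv), choose $n$ with $\frac1{n+1}<\|b-e\|\leq\frac1n$.
\end{proof}

Now let $Y$ be a Banach space. Choose
\begin{itemize}
\item a closed, convex, symmetric neighbourhood $K_0\subseteq B_E$ of $0$ in $E$;
\item non-empty, bounded, closed, convex sets $A_1\supseteq A_2\supseteq\cdots$ in $Y$.
\end{itemize}
Put $A_0=B_Y$, and $K_{-n}=-K_n$, $A_{-n}=-A_n$ for $n\geq1$. Define
\begin{equation}\label{eq:C}
C=\cco\ \bigcup_{n\in\Z}(K_n\times A_n)\subseteq E\oplus Y.
\end{equation}
This set is bounded, closed, convex and symmetric, and contains $K_0\times B_Y$. Thus it is the unit ball of an equivalent norm on $E\oplus Y$. We call the resulting space $X$, identify $Y$ with $\{0\}\oplus Y$, and write $q(b,y)=b$. Clearly $q(C)\subseteq B_E$. If $q(C)$ is dense in $B_E$, then $q$ identifies $X/Y$ isometrically with $E$. In the estimates below, distances in $E\oplus Y$ are measured in the maximum norm.

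The next lemma splits a sequence in $C$ into a part with fixed weights and a part which escapes to $n=\pm\infty$.

\begin{lemma}\label{lem:split}
Every sequence in $C$ has a subsequence $(x_j)$ for which there are numbers $\lambda_n,\mu^+,\mu^-\geq0$ with $\sum_{n\in\Z}\lambda_n+\mu^++\mu^-=1$, and points $x_{j,n}\in K_n\times A_n$ and $w_j^\pm\in A_j$, such that
\begin{equation}\label{eq:split}
\Big\|x_j-\sum_{n\in\Z}\lambda_nx_{j,n}-\mu^+(e,w_j^+)+\mu^-(e,w_j^-)\Big\|\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
After a perturbation which tends to zero, we may assume that the terms of the sequence are finite convex combinations $x_j=\sum_n\lambda_{j,n}x_{j,n}$ with $x_{j,n}\in K_n\times A_n$. By a diagonal argument, we may assume that $\lambda_{j,n}\to\lambda_n$ for each $n$. Passing to further subsequences, we find integers $N_j\geq j$ such that
\[
\sum_{|n|\leq N_j}|\lambda_{j,n}-\lambda_n|\to0\qquad\text{and}\qquad\mu_j^\pm:=\sum_{\pm n>N_j}\lambda_{j,n}\to\mu^\pm.
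\]
Then $\sum_n\lambda_n+\mu^++\mu^-=1$. For $n>N_j$, the set $K_n\times A_n$ is contained in the convex set $(e+\frac1jB_E)\times A_j$. So $\sum_{n>N_j}\lambda_{j,n}x_{j,n}$ is within $1/j$ of $\mu_j^+(e,w_j^+)$ for some $w_j^+\in A_j$. In the same way, the sum over $n<-N_j$ is within $1/j$ of $-\mu_j^-(e,w_j^-)$ for some $w_j^-\in A_j$. All the points involved are uniformly bounded, and \eqref{eq:split} follows.
\end{proof}

Since the sets $A_j$ decrease, the conclusion of the lemma passes to further subsequences. The main step is the following.

\begin{proposition}\label{prop:stable}
Let $T(b,y)=T_1b+T_2y$ be an operator on $E\oplus Y$ of rank at most $k$. If $A_n$ is $T_2$-stable for every $n\geq0$, then $C$ is $T$-stable, and so $\ker T$ is strongly proximinal in $X$. In particular, if $k$ is finite, then $Y$ has $(S_k)$ in $X$.
\end{proposition}

\begin{proof}
Each $K_n$ is $T_1$-stable. For $n\neq0$ this follows from compactness. For $n=0$ the same is true when $E$ is finite-dimensional. When $E$ is infinite-dimensional, we make it part of the choice of $K_0$ that it be stable for all finite-rank operators; this is verified in the only place where such an $E$ is used, the proof of Theorem~\ref{thC}(ii). By Lemma~\ref{lem:stable}(iii), each set
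\[
K_n\times A_n=(K_n\times\{0\})+(\{0\}\times A_n)
\]
is then $T$-stable.

Let $x_j\in C$ and $Tx_j\to p$, and let $\varepsilon>0$. By Lemma~\ref{lem:K}(iii), there are $m>1/\varepsilon$ and $t\in K_m$ with $T_1t=T_1e$. Passing to a subsequence, we may assume that \eqref{eq:split} holds, that $Tx_{j,n}\to p_n$ for each $n$, and that $T_2w_j^\pm\to p^\pm$. By dominated convergence,
\begin{equation}\label{eq:p}
p=\sum_{n\in\Z}\lambda_np_n+\mu^+(T_1e+p^+)-\mu^-(T_1e+p^-).
\end{equation}
For each $n$, stability of $K_n\times A_n$ gives points $x_{j,n}'\in K_n\times A_n$ with
\[
Tx_{j,n}'=p_n\qquad\text{and}\qquad\lim_j\|x_{j,n}'-x_{j,n}\|=0.
\]
For $j\geq m$ we have $w_j^\pm\in A_m$. Hence stability of $A_m$ gives $v_j^\pm\in A_m$ with $T_2v_j^\pm=p^\pm$ and $\|v_j^\pm-w_j^\pm\|\to0$. Put
\[
x_j'=\sum_{n\in\Z}\lambda_nx_{j,n}'+\mu^+(t,v_j^+)-\mu^-(t,v_j^-).
\]
This is a countable convex combination of points of $C$, so $x_j'\in C$. Since $T_1t=T_1e$, equation \eqref{eq:p} gives $Tx_j'=p$. Finally, by \eqref{eq:split} and dominated convergence,
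\[
\limsup_j\|x_j-x_j'\|\leq(\mu^++\mu^-)\|t-e\|\leq\frac1m<\varepsilon.
\]
Thus $C$ is $T$-stable, and $\ker T$ is strongly proximinal by Lemma~\ref{lem:stable}(ii).

A subspace of codimension at most $k$ which contains $Y$ is the kernel of an operator $T$ of rank at most $k$ with $T_2=0$. Every set is stable for the zero operator, so the last assertion follows.
\end{proof}

We also need to know the part of $C$ which lies over $e$.

\begin{lemma}\label{lem:fibre}
Suppose that $(e,z)\in C$.
\begin{enumerate}
\item[(i)] For every $m\geq1$, we have $z\in\cco(B_Y\cup A_m)$.
\item[(ii)] If $K_0$ is compact and disjoint from $\Phi$, then $z\in\bigcap_{m\geq1}A_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to the constant sequence $(e,z)$, and write $x_{j,n}=(b_{j,n},y_{j,n})$. Suppose that $K_n$ is compact and $\lambda_n>0$, and let $b\in K_n$ be a cluster point of $(b_{j,n})_j$. The first coordinate of \eqref{eq:split} shows that $e\in\lambda_nb+(1-\lambda_n)B_E$. Since $\Phi$ is a face, $b\in\Phi$. Similarly, $\mu^->0$ would give $-e\in\Phi$. By Lemma~\ref{lem:K}(ii), it follows that $\mu^-=0$ and $\lambda_n=0$ for $n\neq0$. Therefore $\lambda_0+\mu^+=1$ and
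\[
z=\lim_j\,(\lambda_0y_{j,0}+\mu^+w_j^+),
\]
where $y_{j,0}\in B_Y$, and $w_j^+\in A_m$ for $j\geq m$. This proves (i). Under the hypothesis of (ii) we also have $\lambda_0=0$, so $z=\lim_jw_j^+\in A_m$ for every $m$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thA} and \ref{thB}}

We make two choices of the sets $K_0$ and $A_n$.

\begin{proposition}\label{prop:first}
Let $Y$ be infinite-dimensional, and let $Y_1\supsetneq Y_2\supsetneq\cdots$ be subspaces of $Y$. Take $K_0=B_E$ and $A_n=4B_{Y_n}$ for $n\geq1$. Then $X/Y$ is isometric to $E$, and $Y$ is proximinal but not strongly proximinal in $X$.
\end{proposition}

\begin{proof}
Since $B_E\times\{0\}\subseteq C$, we have $q(C)=B_E$. So $X/Y$ is isometric to $E$ and $Y$ is proximinal.

By Riesz's lemma, there are $v_n\in S_{Y_n}$ with $\dist(v_n,Y_{n+1})\geq3/4$. Pick $t_n\in K_n$ and put $x_n=(t_n,4v_n)$. Then $x_n\in C$ and $qx_n\to e$. If $(e,z)\in C$, then $\dist(z,Y_{n+1})\leq1$ by Lemma~\ref{lem:fibre}(i). Hence
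\[
\|4v_n-z\|\geq\dist(4v_n,Y_{n+1})-\dist(z,Y_{n+1})\geq2.
\]
Thus $C$ is not $q$-stable at $e$, and $Y$ is not strongly proximinal by Lemma~\ref{lem:stable}(ii).
\end{proof}

\begin{proposition}\label{prop:second}
Let $E$ be finite-dimensional, $\Phi=\{e\}$ and $L=B_E$. Suppose that $\bigcap_{n\geq1}A_n=\emptyset$, and take
\[
K_0=\co\{b\in B_E:\ \|b-e\|\geq1/2\ \text{ and }\ \|b+e\|\geq1/2\}.
\]
Then $X/Y$ is isometric to $E$, and $Y$ is not proximinal in $X$.
\end{proposition}

\begin{proof}
The set $K_0$ is compact and symmetric, and contains $\frac12B_E$. It does not contain $e$, because $e$ is an extreme point of $B_E$. By Lemma~\ref{lem:K}(iv), the sets $K_n$, $n\in\Z$, cover $B_E\setminus\{\pm e\}$. So $q(C)$ is dense in $B_E$, and $X/Y$ is isometric to $E$. By Lemma~\ref{lem:fibre}(ii), $e\notin q(C)$. Hence $Y$ is not proximinal.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thB}]
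Suppose that (a) fails. Take a face of $B_E$ of depth greater than $k$, and a point $e$ in its relative interior. Then $e$ is $k$-deep. Let $Y$ be any infinite-dimensional Banach space. Proposition~\ref{prop:first} gives a renorming $X$ of $E\oplus Y$, with quotient $E$, in which $Y$ is proximinal but not strongly proximinal. By Proposition~\ref{prop:stable}, $Y$ has $(S_k)$. So (b) fails.

Suppose that (a$'$) fails, and let $e$ be an extreme point of depth greater than $k$. Let $Y$ be any non-reflexive Banach space. By \v{S}mulian's characterization of reflexivity, $Y$ contains a decreasing sequence of non-empty, bounded, closed, convex sets $A_n$ with empty intersection. Propositions~\ref{prop:second} and \ref{prop:stable} give a renorming $X$ of $E\oplus Y$, with quotient $E$, in which $Y$ has $(S_k)$ and is not proximinal. So (b$'$) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
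Let $d=\codim Y$. There is an isomorphism from $X$ onto $E_d\oplus Y$ which maps $Y$ onto $\{0\}\oplus Y$. The space $Y$ is infinite-dimensional, and it is not reflexive if $X$ is not. By Example~\ref{ex:deep}, the ball of $E_d$ has an extreme point of depth $d>k$. The two renormings of $E_d\oplus Y$ in the preceding proof give (i) and (ii).
\end{proof}

\subsection{Proofs of Theorem~\ref{thC} and Corollary~\ref{corB}}

\begin{proof}[Proof of Theorem~\ref{thC}]
(i) The given space is isomorphic to $E_{k+1}\oplus Y$, where $Y$ is infinite-dimensional, reflexive, and has the Kadec--Klee property. Let $X$ be the renorming in Proposition~\ref{prop:first}, with the point $e$ of Example~\ref{ex:deep}. The subspaces $Y_n$ are also reflexive with the Kadec--Klee property. By Lemma~\ref{lem:stable}(iii), all the sets $A_n$ are stable for every finite-rank operator. So Proposition~\ref{prop:stable} applies to every operator of rank at most $k$, and every subspace of codimension at most $k$ is strongly proximinal. The subspace $Y$ has codimension $k+1$ and is not strongly proximinal. The assertion on the dual norm follows from Theorem~\ref{th:GI}.

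(ii) Apply Proposition~\ref{prop:first} with $E=E_\infty$, its $\infty$-deep point $e$, and $Y=\ell_2$. Then $X$ is isomorphic to $\ell_2$, and $Y$ is not strongly proximinal. The set $K_0=B_{E_\infty}$ is the sum of a Hilbert ball and a compact convex set. By Lemma~\ref{lem:stable}(iii) it is stable for every finite-rank operator, as required in the proof of Proposition~\ref{prop:stable}, and so are the sets $A_n$. That proposition, with $k=\infty$, shows that every subspace of finite codimension is strongly proximinal.

(iii) Apply Proposition~\ref{prop:second} with $E=E_{k+1}$, $Y=c_0$ and
\[
A_n=\{y\in B_{c_0}:\ y(1)=\dots=y(n)=1\}\qquad(n\geq1).
\]
These sets have empty intersection. Listing the $k+1$ coordinates of $E$ first, we regard $X$ as a renorming of $c_0$. The finitely supported functionals then form the space
\[
V=\{(u,g)\in E^*\oplus\ell_1:\ g\text{ has finite support}\}.
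\]
The subspace $Y$ has codimension $k+1$, is not proximinal, and satisfies $Y^\perp\subseteq V$.

If an operator $T_2$ on $c_0$ depends only on the first $N$ coordinates, then each $A_n$ is $T_2$-stable. Indeed, given a sequence in $A_n$, pass to a subsequence whose first $N$ coordinates converge, and replace these coordinates by their limits. The new vectors still lie in $A_n$. By Proposition~\ref{prop:stable}, every subspace $Z$ with $\codim Z\leq k$ and $Z^\perp\subseteq V$ is therefore strongly proximinal. By Theorem~\ref{th:GI},
\[
V\subseteq\SSD(X)\subseteq\NA(X).
\]

It remains to prove that $\NA(X)\subseteq V$. Suppose that $f=(u,g)$ attains its maximum $M$ on $C$ at $x=(b,y)$. We first note an estimate. Let $(c,v)\in K_n\times A_n$, and let $i>|n|$ satisfy $g(i)\neq0$. Replacing $v(i)$ by $\sgn g(i)$ gives another point of $K_n\times A_n$, so
\begin{equation}\label{eq:coord}
0\leq|g(i)|\big(1-v(i)\sgn g(i)\big)\leq M-f(c,v).
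\end{equation}

Apply Lemma~\ref{lem:split} to the constant sequence $x$. By Lemma~\ref{lem:K}(iii), there are $m$ and $t\in K_m$ with $u(t)=u(e)$. Applying $f$ in \eqref{eq:split}, we get
\[
\sum_{n\in\Z}\lambda_nf(x_{j,n})+\mu^+f(t,w_j^+)+\mu^-f(-t,-w_j^-)\longrightarrow M.
\]
For $j\geq m$ we have $\pm(t,w_j^\pm)\in K_{\pm m}\times A_{\pm m}$, so every value of $f$ in this average is at most $M$. Hence each value which carries a positive weight tends to $M$.

Fix $i>m$ with $g(i)\neq0$, and consider the $c_0$-components of the points in the average. By \eqref{eq:coord}, their $i$-th coordinates tend to $\sgn g(i)$ for all the terms of positive weight, except possibly those $x_{j,n}$ with $|n|\geq i$. For the latter, the coordinates have modulus at most one. Taking the $i$-th coordinate in \eqref{eq:split}, we obtain
\[
y(i)\sgn g(i)\geq1-2\sum_{|n|\geq i}\lambda_n.
\]
The right-hand side tends to $1$ as $i\to\infty$, while $y\in c_0$. Hence $g$ has finite support, that is, $f\in V$.
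\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
In the proofs of (i) and (iii) above, $Y$ has $(S_k)$ and $X/Y$ is isometric to $E_{k+1}$. Choose an exposed point $b$ of $B_{E_{k+1}}$, for instance a point of largest Euclidean norm, and let $Z=q^{-1}(\R b)$. Then $Z$ contains $Y$ and has codimension $k$, so it is strongly proximinal in $X$. By Proposition~\ref{prop:positive}, $B_X$ is $q$-stable at every point of the segment $[-b,b]=B_{Z/Y}$. The fibres of $q$ over this segment lie in $Z$, so $B_Z$ is $q$-stable. By Lemma~\ref{lem:stable}(ii), $Y$ is strongly proximinal in $Z$. The assertions about $Y$ as a subspace of $X$ were proved above.
\end{proof}

\end{document}
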